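\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{btheorem}{Theorem}
\newtheorem{bcorollary}[btheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\stabdim}{\operatorname{asdim}_s}
\newcommand{\diam}{\operatorname{diam}}

\title{One--ended relatively hyperbolic groups with arbitrary peripherals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cordes and Hume that the one--ended groups hyperbolic relative to a fixed finite collection of finitely generated groups fall into infinitely many quasi--isometry classes, and have unbounded relative stable dimension. Their hypotheses on the collection turn out to be unnecessary.

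Each example is a single HNN extension of a free product.
\end{abstract}

\section{Introduction}

Behrstock, Dru\c{t}u and Mosher \cite{BDM} asked how one can tell relatively hyperbolic groups apart, up to quasi--isometry, when their peripheral subgroups do not distinguish them. Cordes and Hume \cite{CH} showed that there are many groups to tell apart. Let $\cH$ be a finite collection of finitely generated groups, each of which has finite stable dimension or is not relatively hyperbolic. They construct $1$--ended groups $G_n$, hyperbolic relative to $\cH$, whose \textbf{relative stable dimension} $\stabdim(G_n;LC(\cH_\infty))$ tends to infinity. Here $\cH_\infty$ consists of the members of $\cH$ of infinite stable dimension. They conclude that infinitely many quasi--isometry types occur.

Their argument has two substantial parts. The groups are small cancellation quotients of free products, and are shown to be $1$--ended by a study of van Kampen diagrams and an induction over spheres in the Cayley graph. To separate them, the relative stable dimension is proved to be finite and invariant under quasi--isometry. This uses rigidity of peripheral subgroups, the distance formula and quasi--trees of spaces, and it is where the hypotheses on $\cH$ are needed.

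The purpose of this paper is to replace both parts by direct arguments, which work for every $\cH$.

\begin{btheorem}\label{main}
Let $\cH$ be any finite collection of finitely generated groups, with repetitions allowed. There are finitely generated $1$--ended groups $(G_n)_{n\geq3}$, each hyperbolic relative to $\cH$, such that
\begin{enumerate}
\item[\textup{(i)}] $G_n$ and $G_m$ are not quasi--isometric when $n\neq m$;
\item[\textup{(ii)}] $\stabdim(G_n;LC(\cH'))\geq n$ for every subcollection $\cH'\subseteq\cH$.
\end{enumerate}
\end{btheorem}

This contains the main theorem just described, and in particular Theorems 1, 4 and 6 of \cite{CH}. Taking $\cH'$ empty, we also recover their Theorem 2.

\begin{bcorollary}\label{cor}
If all members of $\cH$ have finite stable dimension, then the stable dimensions of the groups $G_n$ are finite, and strictly increase along a subsequence.
\end{bcorollary}

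The general invariance and finiteness statements \cite[Theorems 3 and 5]{CH} are neither used nor reproved here.

The construction is easy to describe. Let $K$ be the fundamental group of a closed hyperbolic $n$--manifold, and let $H$ be generated by $s_0=1,s_1,\dots,s_r$. For suitable $a_i,b_i\in K$ we take
\[
G=\langle K*H,\ t\mid t^{-1}a_it=b_is_i,\ 0\leq i\leq r\rangle .
\]
The relations with $i\geq1$ show that $K$ and $t$ generate $G$. The relation with $i=0$ shows that the cosets $gK$ and $gtK$ run side by side along a line. So $G$ is a union of copies of hyperbolic space $\HH^n$, chained together along lines, and this one fact is used twice. A finite set cannot separate such a union, so $G$ is $1$--ended. A quasi--isometry to an example of lower dimension would have to send each copy of $\HH^n$ close to a peripheral coset, and hence all of $G$ close to a single one, which is absurd.

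Several ideas are borrowed. The form of the presentation goes back to the embedding theorem of Higman, Neumann and Neumann \cite{HNN}. Following a chain of cosets into a single peripheral coset is the thickness argument of \cite{BDM}. For (ii) we insert an auxiliary hyperbolic peripheral subgroup, exactly as in \cite{CH}. The use of coarse separation to push a space into a vertex group is standard; see \cite{MSW} and \cite[Theorem 4.1]{BGT}. Closest to our Proposition \ref{tree} is the work of Patil \cite[Theorem 1.1 and Corollary 7.1]{Pat}, who bounds the asymptotic dimension of separating sets by homological methods. We prove the case we need from the Hex theorem, a familiar tool for lower bounds on asymptotic dimension. Finally, the existence of one $1$--ended example can also be extracted from \cite[Theorem 1.1]{AMO}, applied to a hyperbolic Kazhdan group. That result rests on small cancellation theory over relatively hyperbolic groups, and we do not use it.

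\subsection*{Plan of the paper}
Section \ref{s:prelim} lists the definitions and the results we quote. Section \ref{s:trees} concerns coarse embeddings of $\HH^n$ in groups acting on trees. The groups are built in Section \ref{s:hnn}, and Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{s:main}.

\section{Preliminaries}\label{s:prelim}

Finitely generated groups carry left-invariant word metrics, and $[Y]_R$ is the closed $R$--neighbourhood of a set $Y$.

\begin{definition}
Let $\rho\colon[0,\infty)\to[0,\infty)$ be non-decreasing. A map $f$ of metric spaces is a \textbf{$\rho$--embedding} if, for all $x,y$,
\[
d(f(x),f(y))\leq\rho(d(x,y))\qquad\text{and}\qquad d(x,y)\leq\rho(d(f(x),f(y))).
\]
It is a \textbf{coarse embedding} if this holds for some $\rho$.
\end{definition}

Quasi--isometries and inclusions of finitely generated subgroups are coarse embeddings.

A \textbf{$\lambda$--chain} is a finite sequence of points with consecutive distances at most $\lambda$. A space has \textbf{asymptotic dimension} at most $k$ if, for each $\lambda$, it can be coloured with $k+1$ colours so that the monochromatic $\lambda$--chains have uniformly bounded diameter. If $Y$ coarsely embeds in $Y'$, then $\asdim Y\leq\asdim Y'$. Finitely generated free groups have asymptotic dimension at most $1$, and $\asdim\HH^n=n$; see \cite{BD}.

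\begin{definition}[\cite{CHs,CH}]
A geodesic $\gamma$ is \textbf{$N$--Morse} if each $(\lambda,\epsilon)$--quasi--geodesic with ends on $\gamma$ lies in $[\gamma]_{N(\lambda,\epsilon)}$. Given a collection $\cH'$ of subgroups of $G$, let $LC(\cH')$ be the set of their left cosets. Let $(G;LC(\cH'))^{(N)}_{D,L}$ be the set of elements joined to $1$, in a fixed Cayley graph, by an $N$--Morse geodesic $\gamma$ with
\[
\diam(\gamma\cap[C]_D)\leq L\qquad\text{for all }C\in LC(\cH').
\]
The \textbf{relative stable dimension} $\stabdim(G;LC(\cH'))$ is the supremum of the asymptotic dimensions of these sets. For empty $\cH'$ it is the \textbf{stable dimension} $\stabdim(G)$.
\end{definition}

We use Osin's definition of relative hyperbolicity: a finite relative presentation with linear relative Dehn function. For finitely generated groups it agrees with the other usual ones \cite{OsA}. Recall that $Q\leq G$ is \textbf{malnormal} if $gQg^{-1}\cap Q=\{1\}$ whenever $g\notin Q$.

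\begin{theorem}\label{osin}
Let $G$ be finitely generated and hyperbolic relative to a finite collection $\cP$.
\begin{enumerate}
\item[\textup{(a)}] \textup{\cite[Theorem 1.5]{OsB}} Let $Q\leq G$ be finitely generated and malnormal. Suppose that $Q$ is quasi--isometrically embedded for the word metric on $G$ given by a finite generating set together with all elements of the groups in $\cP$. Then $G$ is hyperbolic relative to $\cP\cup\{Q\}$.
\item[\textup{(b)}] \textup{\cite[Corollary 1.4]{OsC}, see also \cite{Dah}} If $A,B$ are distinct finitely generated members of $\cP$, then the HNN extension of $G$ along an isomorphism $A\to B$ is hyperbolic relative to $\cP\setminus\{A\}$.
\item[\textup{(c)}] \textup{\cite[Theorem 2.40]{OsA}} A member of $\cP$ which is a hyperbolic group may be deleted.
\item[\textup{(d)}] A member of $\cP$ which is a free product may be replaced by its factors.
\end{enumerate}
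\end{theorem}

Part (d) is immediate from the definition: the relators and relative areas are unchanged, and relative lengths can only increase.

\begin{theorem}[{\cite[Theorem 4.1 and Lemma 4.15]{DS}}]\label{ds}
Let $G$ and $\cP$ be as above, and let $D\geq0$.
\begin{enumerate}
\item[\textup{(a)}] The sets $[C]_D\cap[C']_D$, for distinct $C,C'\in LC(\cP)$, have uniformly bounded diameter.
\item[\textup{(b)}] For all $\lambda,\epsilon$ there is $M$ such that, for $C\in LC(\cP)$, each $(\lambda,\epsilon)$--quasi--geodesic with ends in $[C]_D$ lies in $[C]_M$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem C]{Kap}}]\label{kap}
A non-elementary torsion--free hyperbolic group has a malnormal quasi--convex free subgroup of any given finite rank $k\geq2$.
\end{theorem}

Kapovich treats rank two. The other ranks follow by passing to a malnormal subgroup of the free group of rank two; see \cite[Lemma 16.1]{DR}.

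\begin{theorem}[The Hex theorem \cite{Gale}]\label{hex}
Colour the points of $\{0,\dots,k\}^3$ with colours $1,2,3$. For some $i$ there is a $1$--chain, in the $\ell^\infty$ metric, of points of colour $i$ which joins the two faces perpendicular to the $i$th axis.
\end{theorem}

\section{Hyperbolic spaces in groups acting on trees}\label{s:trees}

\begin{proposition}\label{tree}
Let $n\geq3$. Let a finitely generated group $\Gamma$ act on a tree $T$ without inversions, with finitely many orbits of edges, and with finitely generated free (possibly trivial) edge stabilisers. Let $\mathcal V$ consist of the stabilisers of a set of representatives of the vertex orbits. For each $\rho$ there is $R$ such that every $\rho$--embedding $f\colon\HH^n\to\Gamma$ has image in $[gV]_R$, for some $g\in\Gamma$ and $V\in\mathcal V$.
\end{proposition}

\begin{proof}
Fix a vertex $o$, and let $T_s$ be the finite subtree spanned by the vertices $ho$ with $|h|\leq\rho(s)$. For any $\rho$--embedding $f$,
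\begin{equation}\label{ball}
d(z,z')\leq s\quad\Longrightarrow\quad f(z')o\in f(z)T_s .
\end{equation}
For an edge $e$, put $Z_e=\{g\in\Gamma\mid e\subseteq gT_1\}$. This is a finite union of right cosets of the stabiliser of $e$. It therefore lies in a bounded neighbourhood of that stabiliser, and $\asdim Z_e\leq1$. Colour $Z_e$ with colours $1$ and $2$ so that monochromatic $\rho(1)$--chains have diameter at most $D$. As $Z_{ge}=gZ_e$, the same $D$ can be used for all edges. Set $r=\rho(D)+1$. None of these choices depends on $f$.

\medskip
\noindent\emph{Claim. For all $x,y\in\HH^n$, the trees $f(x)T_{2r}$ and $f(y)T_{2r}$ meet.}

Suppose not, and let $e$ be an edge separating them. Call $z\in\HH^n$ \emph{left} if $f(z)o$ is on the same side of $e$ as $f(x)o$, and \emph{right} otherwise. By \eqref{ball}, all points within $2r$ of $x$ are left, and all points within $2r$ of $y$ are right. Also by \eqref{ball}, if a left point $z$ is within distance $1$ of a right point, then $f(z)\in Z_e$.

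Choose a totally geodesic $\HH^3$ containing $x$ and $y$. Let $\phi\colon\R^2\times\R\to\HH^3$ be normal coordinates around the geodesic through these points, with $\phi(0,0)=x$ and $\phi(0,\ell)=y$. In cylindrical coordinates $(u,\theta,h)$ the hyperbolic metric is
\[
du^2+\sinh^2u\,d\theta^2+\cosh^2u\,dh^2\ \geq\ du^2+u^2d\theta^2+dh^2,
\]
so the diffeomorphism $\phi$ does not decrease distances. Consider the box $[0,r]^2\times[0,\ell]$. Its bottom face maps to left points and its top face to right points, and opposite side faces have images at distance at least $r$.

Subdivide the box by a grid so fine that neighbouring grid points, including diagonal neighbours, have $\phi$--images at distance at most $1$. Give a grid point $w$ the colour of $f(\phi(w))$ if this lies in $Z_e$, and colour $3$ otherwise. Theorem \ref{hex} provides a chain of some colour $i$ crossing the box in the $i$th direction. If $i\in\{1,2\}$, its image under $f\circ\phi$ is a monochromatic $\rho(1)$--chain in $Z_e$. The $\phi$--images of its ends are then at distance at most $\rho(D)<r$, a contradiction. If $i=3$, its image under $\phi$ is a $1$--chain from a left point to a right point. Some point of this chain is sent by $f$ into $Z_e$, contrary to the definition of colour $3$. This proves the claim.

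\medskip
A family of pairwise intersecting finite subtrees of a tree has a common vertex (Helly's property). Write a common vertex of the trees $f(x)T_{2r}$ as $gv$, where $v$ is one of the orbit representatives, with stabiliser $V$. Choose $R$, independently of $f$, so that every vertex of $T_{2r}$ is the translate of a representative by an element of length at most $R$. For each $x$ we have $f(x)^{-1}gv=hv$ with $|h|\leq R$. Thus $f(x)h\in gV$, and $f(x)\in[gV]_R$.
\end{proof}

\section{HNN extensions of free products}\label{s:hnn}

For each $n\geq3$ fix a closed hyperbolic $n$--manifold \cite{Bor}, with fundamental group $K_n$. This group is torsion--free, hyperbolic, $1$--ended and quasi--isometric to $\HH^n$.

Let $H$ be a group generated by $s_0=1,s_1,\dots,s_r$, and write $K=K_n$. By Theorem \ref{kap}, $K$ has a malnormal quasi--convex free subgroup $F$ with basis $a_0,\dots,a_r,b_0,\dots,b_r$. In $P=K*H$ consider
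\[
A=\langle a_0,\dots,a_r\rangle,\qquad B=\langle b_0s_0,\dots,b_rs_r\rangle,\qquad Q=\langle A,B\rangle .
\]
The retraction $\pi\colon P\to K$ which kills $H$ takes the listed generators to the basis of $F$. Hence they freely generate $Q=A*B$, and $\pi|_Q\colon Q\to F$ is an isomorphism. We can therefore form the HNN extension
\[
G(n,H)=\langle P,\ t\mid t^{-1}a_it=b_is_i,\ 0\leq i\leq r\rangle .
\]

\begin{proposition}\label{rh}
$G(n,H)$ is hyperbolic relative to $\{H\}$.
\end{proposition}

\begin{proof}
The free product $P$ is hyperbolic relative to $\{K,H\}$, and so relative to $\{H\}$. We check that Theorem \ref{osin}(a) applies to $Q\leq P$.

Let $S$ be a finite generating set of $K$. For $u\in Q$ we have $|u|_{S\cup H}\geq|\pi(u)|_S$. Since $F$ is undistorted in $K$, the right side is bounded below by a linear function of the length of $\pi(u)$ in $F$, which is the length of $u$ in $Q$. So $Q$ is quasi--isometrically embedded in the required sense.

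Now suppose that $1\neq u\in Q$ and $gug^{-1}\in Q$. We must show that $g\in Q$. Malnormality of $F$ gives $\pi(g)\in F$, so after multiplying $g$ on the left by an element of $Q$ we may assume that $\pi(g)=1$. Then $gug^{-1}$ and $u$ are elements of $Q$ with the same image under $\pi$, so they are equal. Two commuting elements of a free product lie in a common conjugate of a factor or in a common cyclic subgroup \cite[Section 4.1]{MKS}. As $\pi(u)$ has infinite order, the subgroup in question is not a conjugate of $H$, and in both remaining cases $\pi$ is injective on it. Hence $g=1$.

Thus $P$ is hyperbolic relative to $\{H,Q\}$. Parts (d), (b) and (c) of Theorem \ref{osin} show in turn that $P$ is hyperbolic relative to $\{H,A,B\}$, that $G(n,H)$ is hyperbolic relative to $\{H,B\}$, and that $B$ may be deleted.
\end{proof}

We record two consequences of the relations. Since $s_i=b_i^{-1}t^{-1}a_it$,
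\begin{equation}\label{gen}
G(n,H)\text{ is generated by $K$ and $t$.}
\end{equation}
Since $s_0=1$, for all $g\in G(n,H)$ and $j\in\Z$ we have
\begin{equation}\label{line}
ga_0^j\in gK\qquad\text{and}\qquad ga_0^j\,t=gt\,b_0^j\in gtK .
\end{equation}

\begin{proposition}\label{ends}
$G(n,H)$ is $1$--ended.
\end{proposition}

\begin{proof}
Let $X$ be the Cayley graph for a finite generating set of $K$ together with $t$, and let $Z$ be a finite set of vertices. Each coset $gK$ spans a connected $1$--ended subgraph. So one component $U_g$ of $X\setminus Z$ contains all but finitely many points of $gK$, and contains all of $gK$ if this coset misses $Z$. Clearly $U_{gk}=U_g$ for $k\in K$. By \eqref{line}, infinitely many disjoint edges join $gK$ to $gtK$, so $U_{gt}=U_g$. By \eqref{gen}, $U_g$ does not depend on $g$. Only finitely many cosets meet $Z$, so this component contains all but finitely many vertices of the infinite graph $X$.
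\end{proof}

\section{Main Theorems}\label{s:main}

We first show that the quasi--isometry type of $G(n,H)$ determines $n$, whatever $H$ may be.

\begin{proposition}\label{qi}
Let $n>m\geq3$, and let $H,H'$ be finitely generated. Then $G=G(n,H)$ is not quasi--isometric to $G'=G(m,H')$.
\end{proposition}

\begin{proof}
Suppose that $q\colon G\to G'$ is a quasi--isometry, and fix a surjective quasi--isometry $\iota\colon\HH^n\to K_n$. The maps $f_g(x)=q(g\,\iota(x))$, for $g\in G$, are $\rho$--embeddings for a single $\rho$. The image of $f_g$ is $q(gK_n)$.

Apply Proposition \ref{tree} to the Bass--Serre tree of the HNN extension $G'$. Each $f_g$ has image uniformly close to a coset of $P'=K_m*H'$. After a left translation and a uniformly bounded perturbation, it becomes a $\rho'$--embedding in $P'$, with $\rho'$ independent of $g$. Apply Proposition \ref{tree} again, to the Bass--Serre tree of this free product. We find that $q(gK_n)$ lies uniformly close to a coset of $K_m$ or of $H'$. The first alternative would give a coarse embedding of $\HH^n$ in $K_m$, which is impossible because $\asdim K_m=m<n$. So there is a constant $R$ such that, for every $g\in G$,
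\[
q(gK_n)\subseteq[C_g]_R\qquad\text{for some left coset $C_g$ of $H'$.}
\]
We choose $C_g$ to depend only on $gK_n$.

By \eqref{line}, the unbounded set $\{q(ga_0^j)\mid j\in\Z\}$ lies in a bounded neighbourhood of $C_g$ and in a bounded neighbourhood of $C_{gt}$. Proposition \ref{rh} and Theorem \ref{ds}(a) give $C_{gt}=C_g$. By \eqref{gen}, all the $C_g$ coincide. Hence $q(G)$, and with it all of $G'$, lies within bounded distance of one coset of $H'$. But the homomorphism $G'\to\Z$ which kills $P'$ and sends $t$ to $1$ is Lipschitz, unbounded, and constant on that coset. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\cH=\{H_1,\dots,H_k\}$, let $K_n'$ be a second copy of $K_n$, and put
\[
G_n=G(n,\ H_1*\dots*H_k*K'_n).
\]
By Proposition \ref{rh} and Theorem \ref{osin}(d), $G_n$ is hyperbolic relative to $\cH\cup\{K_n'\}$. By Theorem \ref{osin}(c), it is also hyperbolic relative to $\cH$. It is $1$--ended by Proposition \ref{ends}, and (i) follows from Proposition \ref{qi}.

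For (ii) we use the peripheral structure $\cH\cup\{K_n'\}$. By Theorem \ref{ds}(b), there is $M$ such that every geodesic $\gamma$ from $1$ to a point of $K_n'$ lies in $[K_n']_M$. In particular $K_n'$ is undistorted. Let $\sigma$ be a $(\lambda,\epsilon)$--quasi--geodesic with ends on such a $\gamma$. By Theorem \ref{ds}(b) again, $\sigma$ and the corresponding segment of $\gamma$ are close to two quasi--geodesics in $K_n'$ with common ends, with constants independent of $\gamma$ and $\sigma$ once $\lambda,\epsilon$ are fixed. The Morse lemma in the hyperbolic group $K_n'$ now shows that all these geodesics $\gamma$ are $N$--Morse for a single $N$.

Given any $D$, Theorem \ref{ds}(a) provides $L$ with $\diam([K_n']_M\cap[C]_D)\leq L$ for all $C\in LC(\cH)$. Therefore
\[
K_n'\subseteq(G_n;LC(\cH'))^{(N)}_{D,L}
\]
for every $\cH'\subseteq\cH$, and $\stabdim(G_n;LC(\cH'))\geq\asdim K_n'=n$.
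\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A group which is hyperbolic relative to subgroups of finite stable dimension has finite stable dimension \cite[Theorem I]{CHs}. Together with Theorem \ref{main}(ii) for empty $\cH'$, this gives $n\leq\stabdim(G_n)<\infty$, and we pass to a subsequence.
\end{proof}

\begin{thebibliography}{AMO07}

\bibitem[AMO07]{AMO} G. Arzhantseva, A. Minasyan and D. Osin, \emph{The SQ-universality and residual properties of relatively hyperbolic groups}, J. Algebra 315 (2007), 165--177.

\bibitem[BDM09]{BDM} J. Behrstock, C. Dru\c{t}u and L. Mosher, \emph{Thick metric spaces, relative hyperbolicity, and quasi-isometric rigidity}, Math. Ann. 344 (2009), 543--595.

\bibitem[BD08]{BD} G. Bell and A. Dranishnikov, \emph{Asymptotic dimension}, Topology Appl. 155 (2008), 1265--1296.

\bibitem[BGT24]{BGT} O. Bensaid, A. Genevois and R. Tessera, \emph{Coarse separation and large-scale geometry of wreath products}, arXiv:2401.18025.

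\bibitem[Bor63]{Bor} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963), 111--122.

\bibitem[CH17]{CHs} M. Cordes and D. Hume, \emph{Stability and the Morse boundary}, J. London Math. Soc. 95 (2017), 963--988.

\bibitem[CH19]{CH} M. Cordes and D. Hume, \emph{Relatively hyperbolic groups with fixed peripherals}, Israel J. Math. 230 (2019), 443--470. Theorem numbers refer to the September 2016 version, arXiv:1609.05154.

\bibitem[Dah03]{Dah} F. Dahmani, \emph{Combination of convergence groups}, Geom. Topol. 7 (2003), 933--963.

\bibitem[DR24]{DR} P. Dani and T. Riley, \emph{Fractional distortion in hyperbolic groups}, arXiv:2403.08645.

\bibitem[DS05]{DS} C. Dru\c{t}u and M. Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, with an appendix by D. Osin and M. Sapir, Topology 44 (2005), 959--1058.

\bibitem[Gal79]{Gale} D. Gale, \emph{The game of Hex and the Brouwer fixed-point theorem}, Amer. Math. Monthly 86 (1979), 818--827.

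\bibitem[HNN49]{HNN} G. Higman, B. H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. 24 (1949), 247--254.

\bibitem[Kap99]{Kap} I. Kapovich, \emph{A non-quasiconvexity embedding theorem for hyperbolic groups}, Math. Proc. Cambridge Philos. Soc. 127 (1999), 461--486.

\bibitem[MKS66]{MKS} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

\bibitem[MSW11]{MSW} L. Mosher, M. Sageev and K. Whyte, \emph{Quasi-actions on trees II: finite depth Bass--Serre trees}, Mem. Amer. Math. Soc. 214 (2011).

\bibitem[Osi06a]{OsA} D. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006), no. 843.

\bibitem[Osi06b]{OsB} D. Osin, \emph{Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. 16 (2006), 99--118.

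\bibitem[Osi06c]{OsC} D. Osin, \emph{Relative Dehn functions of amalgamated products and HNN-extensions}, Contemp. Math. 394 (2006), 209--220.

\bibitem[Pat26]{Pat} H. Patil, \emph{A finitary approach to coarse separation of Euclidean spaces}, arXiv:2607.03230.

\end{thebibliography}

\end{document}
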